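\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,fullpage}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\fole}{FO$[<,E]$\xspace}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\,\mathbf{U}\,}

\title{The Model Classes of HyperLTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
HyperLTL specifies properties of sets of traces, such as information-flow policies. Finkbeiner and Zimmermann showed that a satisfiable sentence need not have a finite, $\omega$-regular, or $\omega$-context-free model, and asked for a class of languages that always suffices. We answer this question. Every satisfiable sentence has a model accepted by an alternating Turing machine on infinite words, and the machine can be computed from the sentence. Boolean combinations of nondeterministic machines do not suffice.

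We then characterize the model classes of the logic. Our main result is an analogue of Fagin's theorem: if auxiliary propositions may be hidden, HyperLTL defines exactly the existential second-order properties of trace sets of arbitrary cardinality. If the hidden part has to be unique, it defines exactly the properties expressible in computable infinitary logic. If it has to be finite-state, it defines exactly the recursively enumerable properties of finite-state systems. Finally, we determine which quantifier prefixes attain the full expressive power. The prefix $\forall\forall\exists$ does, and $\forall\exists\forall$ does if, and only if, the continuum hypothesis holds.
\end{abstract}

\section{Introduction}

Three classical theorems describe what linear-time temporal logic (LTL)~\cite{Pnueli} can say. A satisfiable formula has an ultimately periodic model~\cite{SC}. The definable languages are those of first-order logic over $(\nats,<)$~\cite{Kamp,GPSS}. And if a formula may use auxiliary propositions that are afterwards hidden, then the definable languages are precisely the $\omega$-regular ones~\cite{Buechi}.

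Many security requirements lie outside this theory, because they constrain the set of all executions of a system. Such requirements are called \emph{hyperproperties}~\cite{CS}. HyperLTL~\cite{HyperLTL} expresses them by placing quantifiers over traces in front of an LTL formula. For instance,
\begin{equation}\label{eq:gni}
\forall\pi.\ \forall\pi'.\ \exists\pi''.\ \G(h_{\pi}\leftrightarrow h_{\pi''})\wedge\G(l_{\pi'}\leftrightarrow l_{\pi''})
\end{equation}
says that every sequence of secrets~$h$ is compatible with every sequence of observations~$l$.

Finkbeiner and Zimmermann~\cite{FZ} examined the first two theorems in this setting. They matched HyperLTL with a proper fragment of \fole, first-order logic with an equal-level predicate. They also showed that countable models always exist, while finite, $\omega$-regular, $\omega$-context-free, and ultimately periodic ones may not. They asked for a characterization of the models of the logic and, specifically, for a non-trivial class of languages that contains a model of every satisfiable sentence.

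Later work has compared hyperlogics with each other~\cite{Hierarchy,Bartocci,Chalupa} and has measured their decision problems. Satisfiability of HyperLTL is undecidable~\cite{FH}, reduces to the prefix $\forall^2\exists^*$~\cite{MZ}, and is $\Sigma^1_1$-complete~\cite{FKTZ}; see~\cite{DepthOne,RZ} for recent results on fragments and extensions. Over finite words, Frenkel and Sheinvald~\cite{FS} identified families of languages that a hyperautomaton can single out. The closest result to ours is $\Sigma^1_1$-completeness, which implies that some satisfiable sentences have no model with a hyperarithmetic enumeration. It does not settle whether finitely presented models exist, since even a pushdown automaton can accept a non-Borel set of traces~\cite{Finkel}. Nor does it say which hyperproperties the logic can describe.

In Section~\ref{sec:models}, we answer the question about classes of languages. Alternating Turing machines always provide a model. Nondeterministic ones, even in Boolean combinations, do so only for the prefixes $\exists^*\forall^*$ and $\forall\exists^*$. Under mild closure assumptions we give a necessary and sufficient condition for a class to suffice, and we show that there is no least such class.

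In Section~\ref{sec:so}, we prove the counterpart of the third theorem. Call a model of a sentence a \emph{witness} for the set of traces that remains when its auxiliary propositions are hidden. Theorem~\ref{thm:eso}, our main result, and its two companions identify the hyperproperties obtained in this way:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Witnesses & Hyperproperties & \\
\hline
arbitrary & existential second-order & Theorem~\ref{thm:eso}\\
unique & computable infinitary & Theorem~\ref{thm:unique}\\
finite-state & recursively enumerable & Theorem~\ref{thm:finite}\\
\hline
\end{tabular}
\end{center}
The first two lines hold for sets of every cardinality, which matters because a reactive system has continuum many traces. They imply that the gap between HyperLTL and \fole disappears once uniquely determined auxiliary traces are allowed. They also yield an exact description of the languages that a sentence can force. The prefix of~(\ref{eq:gni}) already has the full expressive power. Whether it is the only minimal prefix that does is independent of ZFC (Theorem~\ref{thm:ch}).

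Our proofs use classical results of effective descriptive set theory, stated in Section~\ref{sec:prelim}. Implementing arithmetic and computations by traces follows~\cite{FZ,FH,FKTZ}. Theorem~\ref{thm:eso} is modeled on Fagin's theorem~\cite{Fagin}, and Theorem~\ref{thm:unique} on Barwise's analysis of $\omega$-logic~\cite{Barwise}. Other borrowed ideas are credited where they are used.

\section{HyperLTL}\label{sec:prelim}

Let $\ap$ be a finite set of propositions and $\Sigma=2^{\ap}$. A \emph{trace} is an element of $\Sigma^\omega$. Models are \emph{nonempty} sets of traces, and a \emph{hyperproperty} is a class of such sets. Finite sets count as countable. We work in ZFC and write CH for the continuum hypothesis.

A HyperLTL sentence has the form $Q_1\pi_1.\cdots Q_k\pi_k.\ \psi$. Here $Q_j\in\set{\forall,\exists}$, and $\psi$ is an LTL formula with operators $\X,\U,\F,\G$ over atoms $a_{\pi_j}$ with $a\in\ap$. In a set~$T$, the quantifiers range over $T$, and $\psi$ reads the chosen traces in lockstep. The word $Q_1\cdots Q_k$ is the \emph{prefix}. We freely use quantifiers below Boolean connectives, as they can be moved to the front. A prefix \emph{contains} another one if it has it as a subsequence.

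A \emph{track} is a set of propositions, and we use the same name for its content on a trace. Traces over disjoint tracks are combined by $\otimes$, and $T\otimes Z=\set{t\otimes z\mid t\in T,\ z\in Z}$. A \emph{marker} is a proposition that holds exactly once; its \emph{value} is that position. LTL can state that two tracks are equal and that a proposition is a marker. It can also compare the values of markers by equality, order, and successor, and test them for zero.

Let $\phi$ be a sentence over $\ap'\supseteq\ap$. A \emph{witness} for a set~$T$ of traces over $\ap$ is a model of $\phi$ whose projection to $\ap$ is $T$. The sentence \emph{projectively defines} the class of sets that have a witness. It does so \emph{unambiguously} if no set has two witnesses. Both notions compose: a projective (unambiguous) definition of the models of $\phi$ is again a projective (unambiguous) definition of the class that $\phi$ defines in this way.

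The logic \fole is first-order logic over $T\times\nats$, with the order on each trace, the relation~$E$ between positions on the same level, and a predicate for each proposition. It subsumes HyperLTL~\cite{FZ}. An \emph{arithmetical} sentence is a first-order sentence over the two-sorted structure consisting of $(\nats,+,\cdot)$, the set~$T$, and the relations $P_a=\set{(t,n)\mid a\in t(n)}$. Splitting each position into a trace and a number makes every \fole sentence arithmetical. An \emph{existential second-order} (ESO) sentence is $\exists R_1\cdots\exists R_m.\ \psi$, where each $R_j$ ranges over relations on traces of $T$ and numbers, and $\psi$ is arithmetical in the extended signature.

We use the L\"owenheim--Skolem theorem in the following form. It is proved by closing under Skolem functions, as in~\cite{FZ}, and applies equally to the infinitary formulas of Section~\ref{sec:unique}.

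\begin{lemma}\label{lem:ls}
Let $T$ be expanded by relations, let $S\subseteq T$, and let $\Phi$ be a countable set of sentences. There is a nonempty $T_0$ with $S\subseteq T_0\subseteq T$ and $|T_0|\le|S|+\aleph_0$ such that $T_0$, with the restricted relations, agrees with $T$ on $\Phi$.
\end{lemma}

A \emph{code} is a sequence $e=e_0,e_1,\ldots$ of traces. It is a code \emph{of} its range $\rg(e)$. Codes can be written as single traces by a computable pairing. The codes of models of an arithmetical sentence form an arithmetical set. The classes $\Sigma^1_1$, $\Pi^1_1$, and $\Delta^1_1$ are the effective ones, and hyperarithmetic means $\Delta^1_1$. The following results can be found in~\cite{Moschovakis,Sacks}.

\begin{proposition}\label{prop:facts}\hfill
\begin{enumerate}
\item\label{f:nf} From a definition of a $\Sigma^1_1$ set~$A$ one can compute a computable tree $S\subseteq\nats^*$ such that $A$ consists of the sequences $f(0)f(2)f(4)\cdots$ for the infinite branches~$f$ of $S$. Consequently, there is an oracle machine such that $z\in A$ if, and only if, it runs forever on $z$ and some $y\in\set{0,1}^\omega$ with infinitely many ones.
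\item\label{f:sep} Disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set. Every $\Delta^1_1$ set is built from conditions on single bits by complements and countable intersections, along a computable well-founded tree (Suslin--Kleene).
\item\label{f:ctbl} All elements of a countable $\Sigma^1_1$ set are hyperarithmetic. A nonempty countable set of traces is $\Delta^1_1$ if, and only if, it has a $\Delta^1_1$ code. Both statements relativize.
\item\label{f:sel} Let $W$ be arithmetical and $C=\set{e\mid\exists e'.\ W(e,e')}$. If for every $e\in C$ such an $e'$ can be found in $\Delta^1_1(e)$, then $C$ is $\Delta^1_1$, and some Borel function~$g$ satisfies $W(e,g(e))$ on $C$.
\item\label{f:gandy} The set $A_0$ of non-hyperarithmetic $x$ with $\omega_1^x=\omega_1^{\mathrm{CK}}$ is $\Sigma^1_1$ and nonempty (Gandy). If a $\Pi^1_1$ set contains $x\in A_0$, then so does one of its $\Delta^1_1$ subsets (Spector).
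\item\label{f:cone} If $x$ is not hyperarithmetic, then every nonempty $\Sigma^1_1$ set has an element in which $x$ is not hyperarithmetic (Kreisel).
\end{enumerate}
\end{proposition}

\section{Languages of Models}\label{sec:models}

A class of $\omega$-languages is a \emph{basis} if it contains a model of every satisfiable HyperLTL sentence. The natural candidate beyond the $\omega$-context-free languages is the class of \emph{recognizable} languages, those accepted by nondeterministic Turing machines with a B\"uchi condition. These are exactly the $\Sigma^1_1$ languages~\cite{Staiger}. We show that this class is too small and that alternation repairs it.

\subsection{No Recognizable Models}

A sentence with prefix $\forall\exists$ gives each trace one successor, but it cannot demand a starting point. We therefore let the successors restart a computation again and again, each time running it for longer. Using one successor together with a universal consistency check goes back to Kahr, Moore, and Wang~\cite{KMW}.

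Our traces have tracks $z,u,y,C$, markers $p,n$, and a further proposition~$i$. A trace is a \emph{pause} if $y$, $C$, and $i$ are false everywhere, and it is \emph{working} otherwise. A set of traces is \emph{coherent} if $z$ and $p$ determine $u$, and $z$ determines $y$ among the working traces. Coherence is expressible with two universal quantifiers.

\begin{lemma}\label{lem:thread}
Let $A$ be a $\Sigma^1_1$ set of traces, and let $(z,p)\mapsto f_p(z)$ be a computable map from traces and numbers to traces. There is a $\forall\exists$ sentence~$\tau$ with the following properties.
\begin{enumerate}
\item Let $T$ be a coherent model of $\tau$ and $Z$ its projection to $z$. Then $Z\subseteq A$, every $z\in Z$ occurs on a pause, and the triples $(z,p,u)$ in $T$ are exactly the $(z,p,f_p(z))$ with $z\in Z$ and $p\in\nats$.
\item Every nonempty $Z\subseteq A$ is the projection of a coherent model of $\tau$.
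\end{enumerate}
Moreover, some $\forall\exists$ sentence $\tau_A$ projectively defines the class of nonempty subsets of $A$.
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine whose $j$-th cell holds a work symbol and, read-only, the $j$-th letters of $z,y,u,p$. Let it run forever if, and only if, $u=f_p(z)$ and the machine of Proposition~\ref{prop:facts}(\ref{f:nf}) runs forever on $z$ and $y$. The track~$C$ holds a configuration. LTL can express that a configuration is well formed, initial, or halting. It can also express that one configuration follows another, since each cell depends only on three cells of the previous configuration.

The sentence $\tau=\forall\pi.\ \exists\pi'.\ \psi$ requires that $p$ and $n$ are markers on $\pi$ with $p\le n$. If $\pi$ is working, then $i$ must be a marker with $i\le n$, the track~$y$ must have infinitely many ones, and $C$ must be a non-halting configuration. The successor~$\pi'$ has the same $z$ as $\pi$, and is constrained as follows.
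\begin{itemize}
\item If $\pi$ is a pause, then $\pi'$ is working and has the same $u,p,n$. It has $i=0$ and the initial configuration.
\item If $\pi$ is working and $i<n$, then $\pi'$ is working and has the same $u,y,p,n$. It has the next value of $i$ and the next configuration.
\item If $\pi$ is working and $i=n$, then $\pi'$ is a pause. Its markers are $(p+1,n)$ if $p<n$, and $(0,n+1)$ otherwise.
\end{itemize}

Let $T$ be a coherent model, and follow successors from any trace carrying $z$. For every $p$ and all sufficiently large $n$, we reach a pause with $(z,p,n)$. It is followed by the first $n+1$ configurations of the run on some $(z,y,u,p)$, none of which is halting. By coherence, $y$ and $u$ do not depend on $n$. So the run is infinite, which gives $z\in A$ and $u=f_p(z)$. By coherence again, every trace with this $z$ and $p$ has this~$u$. This proves the first claim.

For the second, fix a suitable $y$ for each $z\in Z$. Take the sequence of traces that starts in the pause with $p=n=0$, uses this $y$, and always has $u=f_p(z)$. The union of these sequences is a coherent model.

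To obtain $\tau_A$, let $u$ be the empty track and omit the pauses. A trace with $i=n$ is now followed directly by the first working trace of the next round, with the same $y$. As $y$ is copied along successors, the argument no longer needs coherence.\qed
\end{proof}

The pauses matter for our first theorem, because they show $z$ without the certificate~$y$.

\begin{theorem}\label{thm:rec}
Let $w$ be a prefix.
\begin{enumerate}
\item If $w\in\exists^*\forall^*$, then every satisfiable sentence with prefix~$w$ has a finite model of ultimately periodic traces.
\item If $w\in\forall\exists^+$, then every satisfiable sentence with prefix~$w$ has a recognizable model. For some of them, no model contains a hyperarithmetic trace.
\item Otherwise, some satisfiable sentence with prefix~$w$ has no model that is a Boolean combination of recognizable languages.
\end{enumerate}
\end{theorem}

\begin{proof}
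The first item follows from the reduction to LTL in~\cite{FH}.

If $w\in\forall\exists^+$, then models are closed under unions. So the union of all countable models is a model. It consists of the traces listed by some code of a model, and is therefore $\Sigma^1_1$. The sentence $\tau_{A_0}$, padded with unused quantifiers, proves the other half of the second item.

In the remaining case, $w$ contains $\forall\forall\exists$, $\forall\exists\forall$, or $\exists\forall\exists$. Let $A$ be a nonempty $\Sigma^1_1$ set and take $\tau$ with empty track~$u$. Let $\sigma_A$ add to $\tau$ that all traces have the same $z$ and all working traces have the same $y$. This takes one more variable~$\pi_0$, which is compared with $\pi$. It can be quantified universally before or after $\pi'$. It can also be quantified existentially at the front, if we require it to be working. Thus $\sigma_A$ can be written with prefix~$w$. It is satisfiable, and each of its models projects to a singleton $\set{x}\subseteq A$.

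Suppose that a model~$T$ of $\sigma_{A_0}$ is a Boolean combination of $\Sigma^1_1$ sets. It contains a pause, say with $(x,p,n)$. The map sending $z$ to the pause with $(z,p,n)$ is computable, and the preimage of $T$ is $\set{x}$. Hence $\set{x}$ is a Boolean combination of $\Sigma^1_1$ sets as well. Taking a term of a disjunctive normal form, we get $\set{x}=B\cap P$ with $B$ in $\Sigma^1_1$ and $P$ in $\Pi^1_1$. By Proposition~\ref{prop:facts}(\ref{f:gandy}), we may shrink $P$ to a $\Delta^1_1$ set. Then $\set{x}$ is $\Sigma^1_1$, so $x$ is hyperarithmetic. This contradicts $x\in A_0$.\qed
\end{proof}

\subsection{Alternating Models}

An \emph{alternating} Turing machine reads a trace from a read-only tape. Each of its states belongs to Eve or to Adam and has a priority. The owner of the current state picks the next transition. A trace is accepted if Eve can ensure that the highest priority seen infinitely often is even. The following construction turns Kleene's basis theorem into such a machine.

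\begin{theorem}\label{thm:alt}
From a sentence~$\phi$ of HyperLTL or \fole one can compute an alternating Turing machine whose language is a countable model of $\phi$ if $\phi$ is satisfiable, and is empty otherwise.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:facts}(\ref{f:nf}) to the set of codes of models of $\phi$. The resulting tree~$S$ has an infinite branch if, and only if, $\phi$ is satisfiable. Each branch determines a code~$e$ of a model, and the letter $e_i(n)$ is found at a computable position of the branch. On input~$t$, the machine runs the following game.
\begin{enumerate}
\item Eve writes a number~$i$, and Adam writes a number~$n$. Eve then writes a node $\sigma\in S$ that is long enough to determine $e_i(n)$. She loses unless this letter is $t(n)$.
\item Adam either hands $\sigma$ to Eve, or takes for himself a sequence $\sigma(0)\cdots\sigma(j-1)\,m$ with $m<\sigma(j)$.
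\item The player who holds the sequence extends it, one entry at a time. This player loses on leaving $S$, and wins by continuing forever.
\end{enumerate}
A player who never finishes writing loses. These rules are expressed by priorities as follows. Give priority~$1$ to the states in which Eve is writing. In the third step, give priority~$2$ to the completion of an entry by Eve and priority~$1$ to the completion of an entry by Adam. A decided game enters a sink of the appropriate parity, and all other states have priority~$0$.

Eve wins from the second step if, and only if, $\sigma$ lies on an infinite branch and no sequence available to Adam does. This says that $\sigma$ is a prefix of the leftmost infinite branch. If that branch exists and determines $e$, then $t$ is accepted exactly when $t=e_i$ for some $i$. If it does not exist, nothing is accepted.\qed
\end{proof}

\subsection{No Least Basis}

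Whether a class is a basis turns out to depend only on its singletons. Call a class~$\mathcal C$ \emph{robust} if it is closed under projection and if $\set{x}\in\mathcal C$ implies $\rg(e)\in\mathcal C$ for every code~$e$ computable from $x$.

\begin{theorem}\label{thm:basis}
A robust class~$\mathcal C$ is a basis if, and only if, every nonempty $\Sigma^1_1$ set of traces has an element~$x$ with $\set{x}\in\mathcal C$. There is no least robust basis.
\end{theorem}

\begin{proof}
If $\mathcal C$ is a basis and $A$ is a nonempty $\Sigma^1_1$ set, then $\mathcal C$ contains a model of the sentence $\sigma_A$ from the proof of Theorem~\ref{thm:rec}. Its projection is a singleton in $A$. Conversely, the codes of models of a satisfiable sentence, written as traces, form a nonempty $\Sigma^1_1$ set. So $\set{e}\in\mathcal C$ for one of them, and then $\rg(e)\in\mathcal C$.

A robust basis contains $\set{x}$ for some $x\in A_0$. Consider the class of languages that have a code in which $x$ is not hyperarithmetic. It is robust and omits $\set{x}$, and it is a basis by Proposition~\ref{prop:facts}(\ref{f:cone}).\qed
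\end{proof}

\section{Second-order Logic for Hyperproperties}\label{sec:so}

We now pass from single models to the class of all models of a sentence. Without auxiliary propositions, HyperLTL cannot say that there is a time at which $a$ is false on all traces~\cite{BMP}. With them, it reaches existential second-order logic.

\begin{theorem}\label{thm:eso}
The following are equivalent for a hyperproperty~$H$.
\begin{enumerate}
\item $H$ is projectively defined by a HyperLTL sentence.
\item $H$ is projectively defined by a HyperLTL sentence with prefix $\forall\forall\exists$.
\item $H$ is projectively defined by an \fole sentence.
\item $H$ is defined by an ESO sentence.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary Witnesses}

The proof rests on two lemmas. Both keep witnesses unique, which we need later. The first uses an implementation of arithmetic similar to that of~\cite{FKTZ}.

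\begin{lemma}\label{lem:arith}
Every arithmetical hyperproperty is unambiguously defined by a HyperLTL sentence.
\end{lemma}

\begin{proof}
Take four new propositions. Let $N$ be the set of traces on which they are markers with values $(m,n,m+n,m\cdot n)$, for $m,n\in\nats$. The following conditions are expressible in HyperLTL.
\begin{itemize}
\item On every trace, all four propositions are markers. We write $(m,n,s,p)$ for their values.
\item Some trace starts with $(0,0)$. If one starts with $(m,n)$, then others start with $(m+1,n)$ and $(m,n+1)$.
\item If $n=0$, then $s=m$ and $p=0$.
\item If $(m,n,s,p)$ and $(m,n+1,s',p')$ occur, then $s'=s+1$, and every trace starting with $(p,m)$ has third value~$p'$.
\end{itemize}
All pairs $(m,n)$ occur in a model. One induction on $n$ gives $s=m+n$ on every trace, and a second gives $p=m\cdot n$. So these conditions say that the projection to the new propositions is $N$. Add formula~(\ref{eq:gni}), with $\ap$ in place of $h$ and the new propositions in place of $l$. The models are now exactly the sets $T\otimes N$.

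Write the given arithmetical sentence with relational atoms, and replace each variable by a trace variable. A number is represented by the value of the first marker. The atom $P_a(t,j)$ says that $a$ holds on the trace for $t$ when this marker holds on the trace for $j$. An atom $j+k=l$ or $j\cdot k=l$ says that some trace has the corresponding marker values. With this translation as a last conjunct, $T\otimes N$ is a model if, and only if, $T$ satisfies the given sentence.\qed
\end{proof}

The second lemma sharpens the normal form of~\cite{MZ}, which preserves satisfiability and has prefix $\forall^2\exists^*$.

\begin{lemma}\label{lem:nf}
The class of models of a HyperLTL sentence is unambiguously defined by a $\forall\forall\exists$ sentence.
\end{lemma}

\begin{proof}
Let the sentence be $Q_1\pi_1.\cdots Q_k\pi_k.\ \psi$. We use traces with $k$ components over copies of $\ap$, the first of which is $\ap$ itself, and with bits $b_0,\ldots,b_k$. We require the following.
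\begin{itemize}
\item The bits are constant over time and $b_0$ is true. The bit $b_k$ is true if, and only if, the components satisfy $\psi$.
\item For all $i,j\le k$ and all $\pi,\pi'$, some trace has the components of $\pi$, except that its $i$-th component is the $j$-th component of $\pi'$.
\item If $Q_j=\exists$, then $b_{j-1}$ holds on $\pi$ if, and only if, $b_j$ holds on some trace with the same first $j-1$ components. If $Q_j=\forall$, replace ``some'' by ``every''.
\end{itemize}
By the second condition, the tuples of components in a model form $T^k$, where $T$ is the projection to $\ap$. By downward induction on $j$, the bit $b_j$ is the truth value in $T$ of $Q_{j+1}\pi_{j+1}.\cdots Q_k\pi_k.\ \psi$ at the first $j$ components. So we have an unambiguous definition.

Splitting the equivalences, we obtain a conjunction of sentences $\forall\pi.\ \forall\pi'.\ \exists\pi''.\ \psi_j$ for $j=1,\ldots,r$. To merge them, give each trace a label in $\mathbb Z_{r+1}$ that is constant over time. Let $d$ be the label of $\pi'$ minus the label of $\pi$. If $d=0$, require $\pi''$ to be $\pi$ with its label increased by one. If $d\ne0$, require $\psi_d$. The case $\pi=\pi'$ forces every trace to occur with every label. Hence every pair of traces occurs with every difference, and the models are exactly the sets $S\otimes\mathbb Z_{r+1}$ where $S$ satisfies the conjunction.\qed
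\end{proof}

\begin{proof}[of Theorem~\ref{thm:eso}]
The implications from 2 to 1 and from 1 to 3 are immediate.

Assume 3, with a sentence~$\phi$ over $\ap'$, and let $T$ have a witness. Choose in it one preimage of each $t\in T$ and apply Lemma~\ref{lem:ls}. This gives a witness of cardinality at most $|T\times\nats|$, so it is the range of a function~$h$ on $T\times\nats$. Describe $h$ by the relations $R_a=\set{(t,j,n)\mid a\in h(t,j)(n)}$ for $a\in\ap'$. Conversely, any such relations describe a function~$h$. It is arithmetical in the $R_a$ that the range of $h$ satisfies $\phi$ and projects to $T$. Quantifying the $R_a$ yields 4.

Assume 4. By padding tuples and pairing numbers, we may assume that the sentence is $\exists R.\ \psi$ with a single $R\subseteq T^k\times\nats$ and $k\ge1$. Represent $(T,R)$ by
\[
\set{t_1\otimes\cdots\otimes t_k\otimes r_{\bar t}\mid\bar t\in T^k},
\]
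where the first component is over $\ap$ and the track $r_{\bar t}$ is true at $n$ if, and only if, $R(\bar t,n)$. An arithmetical sentence can say that a set has this form and that the pair it represents satisfies $\psi$. This sentence projectively defines $H$. Lemmas~\ref{lem:arith} and~\ref{lem:nf} yield 2.\qed
\end{proof}

For countable sets, the theorem has a formulation that does not mention a logic.

\begin{corollary}\label{cor:countable}
A class of countable sets is projectively definable in HyperLTL if, and only if, the codes of its members form a $\Sigma^1_1$ set. The codes of the countable members of any projectively definable class form a $\Sigma^1_1$ set.
\end{corollary}

\begin{proof}
Relations on $\rg(e)$ can be given as relations on indices, so an ESO statement about $\rg(e)$ is $\Sigma^1_1$ in $e$. Conversely, an ESO sentence can guess a surjection $e\colon\nats\to T$ and verify a $\Sigma^1_1$ property of $e$.\qed
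\end{proof}

A witness may contain several annotated copies of the same trace. For infinite $T$ this can be avoided. There is a witness of cardinality $|T|$, and we can attach its traces bijectively to those of $T$ on fresh propositions. A HyperLTL sentence then states that the annotations satisfy $\phi$ and that their projections are exactly the visible traces.

\subsection{Unique Witnesses}\label{sec:unique}

An unambiguous definition adds no information: the models of the sentence correspond one-to-one to the members of the hyperproperty. We show that such definitions match an infinitary logic.

An \emph{infinitary formula} of arity~$k$ has its free variables among $\pi_0,\ldots,\pi_{k-1}$. It is an atom $\mathbf X^n a_{\pi_i}$ with $i<k$, the negation of a formula of arity~$k$, a countable disjunction of such formulas, or $\exists\pi_k.\ \theta$ with $\theta$ of arity $k+1$. Sentences have arity~$0$. A formula is \emph{computable} if its well-founded syntax tree is computable, including the labels and arities.

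\begin{theorem}\label{thm:unique}
The following are equivalent for a hyperproperty~$H$.
\begin{enumerate}
\item $H$ is unambiguously defined by a HyperLTL sentence.
\item Both $H$ and its complement are projectively defined by HyperLTL sentences.
\item $H$ is defined by a computable infinitary sentence.
\end{enumerate}
\end{theorem}

To pass from codes to formulas, we adapt Vaught's proof~\cite{Vaught} of the L\'opez-Escobar theorem, whose effective version is due to Vanden Boom~\cite{VB}. For countable $T$, give $T^\nats$ the product of the discrete topologies. This is a Polish space of codes, and Borel sets of codes restrict to Borel subsets of it. The surjections, which are the codes of $T$, are comeager. Write $[\bar t]$ for the set of sequences that begin with the tuple~$\bar t$.

\begin{lemma}\label{lem:vaught}
For every Borel set~$B$ of codes and every $k$, there is an infinitary formula $\theta_{B,k}$ with the following property. For countable $T$ and $\bar t\in T^k$, it holds of $\bar t$ in $T$ if, and only if, $B$ is comeager in $[\bar t]$. If $B$ is $\Delta^1_1$, then $\theta_{B,k}$ can be chosen computable.
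\end{lemma}

\begin{proof}
For $B=\set{e\mid a\in e_i(n)}$, take $\mathbf X^na_{\pi_i}$ if $i<k$, and $\forall\pi_k.\cdots\forall\pi_i.\ \mathbf X^na_{\pi_i}$ otherwise. For a countable intersection, take the conjunction. By the Baire property, the complement of $B$ is comeager in $[\bar t]$ exactly when $B$ is comeager in no $[\bar t']$ with $\bar t'$ extending $\bar t$. So for the complement take
\[
\textstyle\bigwedge_{l\ge k}\forall\pi_k.\cdots\forall\pi_{l-1}.\ \neg\theta_{B,l}.
\]
The construction is effective, so Proposition~\ref{prop:facts}(\ref{f:sep}) gives the last claim.\qed
\end{proof}

\begin{lemma}\label{lem:sep}
For disjoint ESO classes $H_0$ and $H_1$, some computable infinitary sentence is true on $H_1$ and false on $H_0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:countable} and Proposition~\ref{prop:facts}(\ref{f:sep}), some $\Delta^1_1$ set~$B$ contains all codes of members of $H_1$ and no code of a member of $H_0$. Then $\theta_{B,0}$ is as required on countable sets. Now let $T\in H_j$ be arbitrary, and expand it by relations that verify the ESO sentence. Lemma~\ref{lem:ls} gives a countable subset that belongs to $H_j$ and agrees with $T$ on $\theta_{B,0}$.\qed
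\end{proof}

\begin{proof}[of Theorem~\ref{thm:unique}]
By Theorem~\ref{thm:eso} and Lemma~\ref{lem:sep}, 2 implies 3.

Assume 3, with a sentence~$\chi$, and number the nodes of its syntax tree. Write $\ulcorner\bar t\urcorner$ for a computable encoding of a finite tuple of traces, including its length, on one track. Let the track $v_{\bar t}$ be true at position~$\nu$ if, and only if, $\nu$ is a node of arity $|\bar t|$ whose formula holds of $\bar t$ in $T$. Consider
\[
\set{t\otimes\ulcorner\bar t\urcorner\otimes v_{\bar t}\mid t\in T,\ \bar t\in T^*}.
\]
An arithmetical sentence can state the following about a set with projection~$T$.
\begin{itemize}
\item Every second track encodes a tuple over $T$, and it determines the third track.
\item Every $t\in T$ occurs with the empty tuple. If it occurs with $\bar t$, it also occurs with $\bar tt'$ for each $t'\in T$.
\item The third tracks mark only nodes of the right arity, and obey the semantic clauses for atoms, negation, disjunction, and quantification.
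\item The root is marked for the empty tuple.
\end{itemize}
By induction on the length of tuples and then on the syntax tree, the displayed set is the only one with projection~$T$ that meets the first three conditions. It meets the fourth if, and only if, $T\models\chi$. Lemma~\ref{lem:arith} now gives 1. Applying the same argument to $\neg\chi$ gives 2.

It remains to derive 3 from 1. Let $\phi$ define $H$ unambiguously. Let $W(e,e')$ say that $\rg(e')$ is a witness for $\rg(e)$; this relation is arithmetical. If $T\in H$ is countable, then it has a countable witness by Lemma~\ref{lem:ls}. Call this unique witness $F(T)$. Given a code~$e$ of $T$, a trace is in $F(T)$ if, and only if, it is listed by some $e'$ with $W(e,e')$, or equivalently by all of them. So $F(T)$ is $\Delta^1_1(e)$, and has a $\Delta^1_1(e)$ code by Proposition~\ref{prop:facts}(\ref{f:ctbl}). By Proposition~\ref{prop:facts}(\ref{f:sel}), the set~$C$ of codes of members of $H$ is $\Delta^1_1$, and some Borel function~$g$ maps each code of a countable $T\in H$ to a code of $F(T)$.

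The computable sentence $\chi=\theta_{C,0}$ agrees with $H$ on countable sets. As in Lemma~\ref{lem:sep}, every member of $H$ satisfies $\chi$. We still have to find a witness for each uncountable model of $\chi$. For this, we name the traces of a witness by finite tuples of visible traces, in the spirit of Gaifman's coordinatization theorem~\cite{Gaifman}.

For $i,n\in\nats$ and a letter~$c$, let $B(i,n,c)=\set{e\in C\mid g(e)_i(n)=c}$. In an arbitrary set~$T$, say that $(i,\bar t)$ \emph{names} the trace~$s$ if, for every $n$, the letter $s(n)$ is the only $c$ for which $\theta_{B(i,n,c),|\bar t|}$ holds of $\bar t$. Let $F^*(T)$ be the set of named traces.

We claim that $F^*(T)=F(T)$ for countable $T\in H$. In this case, $(i,\bar t)$ names $s$ exactly when $g(e)_i=s$ for comeager many $e\in[\bar t]$. One such $e$ is then a surjection, so $s\in F(T)$. Conversely, let $s\in F(T)$. The Borel sets $\set{e\in C\mid g(e)_i=s}$, for $i\in\nats$, cover the surjections. One of them is therefore nonmeager, and hence comeager in some $[\bar t]$. So $s$ is named.

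The statement that $F^*(T)$ is a witness for $T$ is an infinitary sentence~$\chi'$. Indeed, an existential quantifier over $F^*(T)$ becomes a disjunction over $i$ and $|\bar t|$, followed by quantifiers for $\bar t$ and the condition that $(i,\bar t)$ names a trace. Letters are read off by the formulas above, and temporal operators become countable conjunctions and disjunctions. By the claim, $\chi\rightarrow\chi'$ holds in all countable sets. By Lemma~\ref{lem:ls}, it holds in all sets. Thus every model of $\chi$ belongs to $H$.\qed
\end{proof}

In particular, the unambiguously definable hyperproperties are closed under complement. We also learn exactly how far the encoding of the primes in~\cite{FZ} can be taken.

\begin{corollary}\label{cor:forced}
A nonempty language is a projection of the only model of some HyperLTL sentence if, and only if, it is countable and $\Delta^1_1$.
\end{corollary}

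\begin{proof}
A unique model is countable. A trace belongs to it if, and only if, some code of a model lists it, or equivalently all do. So the model is $\Delta^1_1$ and has a $\Delta^1_1$ code, which projects to a $\Delta^1_1$ code of any projection.

Conversely, a nonempty countable $\Delta^1_1$ language~$L$ has a $\Delta^1_1$ code, so the set~$B$ of all its codes is $\Delta^1_1$. The only countable model of $\theta_{B,0}$ is $L$. An uncountable model would have a countable submodel with a trace outside $L$, so there is none. An unambiguous definition of $\set{L}$ has exactly one model.\qed
\end{proof}

\subsection{Finite-state Witnesses}

In verification, both the system and its annotation should be finite-state. Let $B$ be a finite deterministic automaton over $\Sigma$, possibly incomplete, in which every state has an outgoing transition. Write $\tr(B)$ for the set of traces on which it has an infinite run. These \emph{finite-state} sets are the nonempty closed $\omega$-regular languages, that is, the trace sets of finite Kripke structures. A class~$H$ of them is \emph{recursively enumerable} if $\set{B\mid\tr(B)\in H}$ is.

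\begin{theorem}\label{thm:finite}
A class~$H$ of finite-state sets consists of the projections of the finite-state models of some HyperLTL sentence if, and only if, it is recursively enumerable.
\end{theorem}

\begin{proof}
Model checking is decidable~\cite{HyperLTL}, and projection and equality of finite-state sets are effective. This gives one direction.

For the other, fix an algorithm that accepts the automata~$B$ with $\tr(B)\in H$. Consider finite structures in which a subset of the universe carries an automaton, and some description of this automaton is accepted in at most as many steps as the universe has elements. This class is in NP. By Fagin's theorem~\cite{Fagin}, it consists of the reducts of the finite models of a first-order sentence~$\alpha$. Up to isomorphism, the automata in finite models of $\alpha$ are thus exactly those with $\tr(B)\in H$.

Our witnesses have three groups of tracks. The first encodes a structure whose elements are numbers. There is one trace for each element and for each tuple of each relation. It has a constant tag for the relation and markers for the entries. A further marker has the same value on all traces and bounds all entries. HyperLTL can require that the first group has this form, which makes the structure finite, and that the structure satisfies $\alpha$. Let $B$ be its automaton.

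The second group is a single proposition that holds at most once on each trace. We require that it holds at time~$0$ on some trace, and that if it holds at $j$ on one trace, it holds at $j+1$ on another. This lets us quantify over times.

The third group consists of $\ap$, a marker, and a proposition~$r$. Let $T$ be the projection to $\ap$. Say that $t\in T$ \emph{claims $q$ at $j$} if some trace has visible part~$t$, has this marker at $q$, and satisfies $r$ at time~$j$. We require the following.
\begin{enumerate}
\item Every $t\in T$ claims the initial state at time~$0$.
\item If $t$ claims a state~$q$ at $j$, then $B$ has a transition from $q$ on $t(j)$, and $t$ claims its target at $j+1$.
\item If $t$ claims a state~$q$ at $j$ and $B$ has a transition from $q$ on $c$, then some $t'\in T$ agrees with $t$ before $j$ and has $t'(j)=c$.
\end{enumerate}
By the first two conditions, every $t\in T$ has a run and claims all its states, so $T\subseteq\tr(B)$. By the third and induction, every finite prefix of a trace in $\tr(B)$ is a prefix of a trace in $T$. If the model is finite-state, then $T$ is closed, and so $T=\tr(B)\in H$.

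Conversely, let $\tr(B)\in H$. For the first group, take the encoding of a finite model of $\alpha$ that contains $B$. For the second, take all traces on which the proposition holds at most once. For the third, take one trace for each $t\in\tr(B)$ and each state~$q$, with $r$ true exactly when the run on $t$ is in $q$. All three sets are finite-state, and their product is the required witness.\qed
\end{proof}

\subsection{Quantifier Prefixes}

Which prefixes besides $\forall\forall\exists$ have the full expressive power? Sentences with a single, leading universal quantifier are preserved under unions. This is their only limitation.

\begin{theorem}\label{thm:union}
A hyperproperty is projectively defined by a $\forall\exists^*$ sentence if, and only if, it is ESO-definable and closed under unions of nonempty families.
\end{theorem}

\begin{proof}
Closure under unions passes from models to their projections. Conversely, let $H$ be ESO-definable and closed under unions. Let $A$ consist of the traces that carry a code~$e$ of a member of $H$, a marker with some value~$j$, and the trace $e_j$ on $\ap$. This set is $\Sigma^1_1$ by Corollary~\ref{cor:countable}. Add to $\tau_A$ that each trace has two companions with the same $e$, whose markers have the values $0$ and $j+1$. The result has prefix $\forall\exists\exists\exists$, and projectively defines the unions of countable members of $H$. These unions belong to $H$. By Lemma~\ref{lem:ls}, every member of $H$ is such a union.\qed
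\end{proof}

Call a prefix \emph{complete} if every ESO-definable hyperproperty is projectively defined by a sentence with this prefix.

\begin{theorem}\label{thm:ch}
A prefix is complete if, and only if, it contains $\forall\forall\exists$, or it contains $\forall\exists\forall$ and CH holds.
\end{theorem}

By Theorem~\ref{thm:eso}, only prefixes that do not contain $\forall\forall\exists$ remain. We begin with the negative direction.

\begin{lemma}\label{lem:chneg}
If a complete prefix~$w$ does not contain $\forall\forall\exists$, then it contains $\forall\exists\forall$ and CH holds.
\end{lemma}

\begin{proof}
The traces over one proposition form a group~$G$ under pointwise exclusive or. Being a subgroup is expressible in HyperLTL, so it is projectively defined by a sentence with prefix~$w$. Recall that the union of two subgroups is a subgroup only if one contains the other.

No existential quantifier of $w$ follows two universal ones. Hence a witness for $G$ has Skolem functions that are all constant or unary. Every nonempty subset closed under them is a model, and unions of closed subsets are closed. For each $g\in G$, choose a preimage in the witness, close it under the Skolem functions, and let $C_g$ be the projection of the result. Then $C_g$ is countable and contains $g$. As $C_g$, $C_h$, and $C_g\cup C_h$ are all subgroups, the sets $C_g$ form a chain.

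Pick $S\subseteq G$ of cardinality $\aleph_1$. If some $h$ were outside $\bigcup_{g\in S}C_g$, then the countable set $C_h$ would contain all these $C_g$, and hence $S$. So this union is $G$, and CH follows.

Suppose that $w$ does not contain $\forall\exists\forall$ either. Then $w\in\exists^*\forall^*$ or $w\in\exists^*\forall\exists^*$. In the first case, the sets $C_g$ have bounded finite size, so their chain cannot cover $G$. In the second case, view $G$ as a vector space over the two-element field. It has $2^{2^{\aleph_0}}$ hyperplanes, while the leading existential variables can take only $2^{\aleph_0}$ values. So two distinct hyperplanes have witnesses in which the same values work. The union of these witnesses is a model, but its projection is not a subgroup.\qed
\end{proof}

For the positive direction, we present a model as a chain of countable models. To verify that two of them are nested, one has to find the smaller in a list kept by the larger. No existential quantifier is available for this search. We use an almost disjoint family, built by Luzin's method~\cite{Luzin}, to make the right position in the list visible to LTL.

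\begin{lemma}\label{lem:luzin}
There are infinite sets $D_\alpha\subseteq\nats$, for $\alpha<\omega_1$, such that any two have a finite nonempty intersection and, for each $\alpha$, the map $\beta\mapsto\max(D_\alpha\cap D_\beta)$ is injective on $\beta<\alpha$.
\end{lemma}

\begin{proof}
Number the two-element subsets of $\nats$. For finite $\alpha$, let $D_\alpha$ consist of the numbers of those that contain $\alpha$. For infinite $\alpha$, list its predecessors without repetition as $\beta_0,\beta_1,\ldots$ Choose $p_0<p_1<\cdots$ with $p_j\in D_{\beta_j}\setminus\bigcup_{i<j}D_{\beta_i}$, which is possible because this difference is infinite. Put $D_\alpha=\set{p_0,p_1,\ldots}$. Then $\max(D_\alpha\cap D_{\beta_j})=p_j$.\qed
\end{proof}

\begin{lemma}\label{lem:chpos}
If CH holds, then $\forall\exists\forall$ is complete.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:eso}, it suffices to define projectively the models of a $\forall\forall\exists$ sentence~$\phi$. These are closed under unions of chains.

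A \emph{label}~$z$ is a trace over two new propositions. The first is read as a set $D(z)\subseteq\nats$. The second is read, through a computable bijection, as a sequence of pairs $(v_p(z),\ell_p(z))$ for $p\in\nats$, each consisting of a trace over $\ap$ and a label. Put $M(z)=\set{v_p(z)\mid p\in\nats}$. Let $A$ be the set of labels~$z$ such that $M(z)\models\phi$ and $M(\ell_p(z))\subseteq M(z)$ for all $p$. This set is arithmetical.

Apply Lemma~\ref{lem:thread} to $A$ and $f_p(z)=v_p(z)\otimes\ell_p(z)$. The track~$u$ thus consists of $\ap$ and a track~$\ell$. Extend $\tau=\forall\pi.\ \exists\pi'.\ \psi$ by a final quantifier $\forall\pi''$. Use $\pi$ and $\pi''$ to require coherence and the following condition, in which double primes refer to $\pi''$.
\begin{itemize}
\item[$(*)$] If $z\ne z''$, then $D(z)\cap D(z'')$ has a largest element. If this element equals both $p$ and $p''$, then $\ell=z''$ or $\ell''=z$.
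\end{itemize}
The condition is expressible in LTL, since the largest element is the last time at which a certain proposition holds on both traces.

Consider a model, and let $Z$ be its set of labels. By Lemma~\ref{lem:thread}, $Z\subseteq A$, and the projection to $\ap$ is $\bigcup_{z\in Z}M(z)$. Let $z,z''\in Z$ be distinct and $p=\max(D(z)\cap D(z''))$. Both labels occur with this $p$, so $(*)$ gives $\ell_p(z)=z''$ or $\ell_p(z'')=z$. By the definition of $A$, the sets $M(z)$ and $M(z'')$ are nested. The projection is thus a union of a chain of models of $\phi$, and so it is a model.

Conversely, let $T\models\phi$. By CH, $|T|\le\aleph_1$. Closing initial segments of an enumeration under Skolem functions, we write $T$ as the union of a nondecreasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable models. Fix a label $z^*$ with $M(z^*)=M_0$, and take the sets $D_\alpha$ of Lemma~\ref{lem:luzin}. By recursion, choose labels $z_\alpha$ with $D(z_\alpha)=D_\alpha$, $M(z_\alpha)=M_\alpha$, and
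\[
\ell_p(z_\alpha)=
\begin{cases}
z_\beta&\text{if $\beta<\alpha$ and $p=\max(D_\alpha\cap D_\beta)$,}\\
z^*&\text{if there is no such $\beta$.}
\end{cases}
\]
Injectivity makes this well defined, and every $z_\alpha$ is in $A$. Lemma~\ref{lem:thread} provides a coherent model of $\tau$ whose labels are exactly the $z_\alpha$. It satisfies $(*)$ by construction, and its projection to $\ap$ is $T$.\qed
\end{proof}

Theorem~\ref{thm:eso} and Lemmas~\ref{lem:chneg} and~\ref{lem:chpos} together prove Theorem~\ref{thm:ch}.

\section{Conclusion and Discussion}

The ultimately periodic model theorem of LTL has a counterpart for hyperproperties. Every satisfiable HyperLTL sentence has a finitely presented model, and a presentation can be computed. The presentation is an alternating Turing machine, and Theorem~\ref{thm:rec} shows that alternation cannot be replaced by Boolean combinations of nondeterministic machines. This answers the question of~\cite{FZ} on classes of languages.

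The description of LTL with hidden propositions has a counterpart too, with existential second-order logic in place of the $\omega$-regular languages. Here the two theories differ in an essential way. For LTL, the hidden part can always be made unique, by recording the run of a deterministic automaton. For HyperLTL it cannot: countability is projectively definable by Corollary~\ref{cor:countable}, but its complement is not, by Lemma~\ref{lem:ls}. By Theorem~\ref{thm:unique}, countability therefore has no unambiguous definition.

Our expressiveness results all allow hidden propositions. They do not give a semantic criterion for definability in HyperLTL without them, and they do not address the other question of~\cite{FZ}, on a temporal logic equivalent to \fole. It also remains to characterize the hyperproperties that are projectively defined by purely universal sentences. Their witnesses are closed under nonempty subsets, so they cannot force the auxiliary traces on which our constructions rely.

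\end{document}
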